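\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathcal H^{n-1}}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\1}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}
\let\O=\Omega

\begin{document}

\title[From brittle damage to cohesive fracture]{Cohesive fracture as the limit of discrete brittle damage evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quasi-static evolutions for finite element versions of Francfort and Marigo's brittle damage model, in the critical regime where the residual stiffness, the volume of the damaged set and the internal length have the same order. We first take the mesh size as internal length. We show that if damaged elements are never remeshed, the evolutions cannot follow the static $\Gamma$-limit, even in a tension test. We then separate the two lengths, by charging the volume of a neighborhood of the damaged set. For arbitrary finer meshes and arbitrary vanishing time steps, we prove that the damage evolutions converge to a quasi-static evolution of cohesive fracture. The limit has a free crack path, remembers its maximal opening, and unloads elastically. This holds in every dimension, in antiplane shear and in finite elasticity with quasiconvex energies. Global stability cannot be passed to the limit directly in this problem. We recover it from a Gronwall inequality for the amount of wasted damage, which rests on a monotonicity property of parallel sets.
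\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Brittle damage as an approximation of fracture}
In the model of Francfort and Marigo \cite{FM}, each point of a body $\O$ is either sound or damaged. If $D$ is the damaged set and $e(u)$ is the linearized strain, the energy is
\begin{equation}\label{eq:FM}
\mathcal E_\e(u,D)=\frac12\int_{\O\setminus D}\mathbf A_1e(u):e(u)\,dx+\frac{\eta_\e}2\int_{D}\mathbf A_0e(u):e(u)\,dx+\frac\kappa\e|D| .
\end{equation}
An evolution is obtained by minimizing at successive times, under the constraint that $D$ increases (see \cite{FG} for continuous time). Allaire, Jouve and Van Goethem \cite{AJVG} used this model with small $\e$ and $\eta_\e$ to simulate cracks.

Babadjian, Iurlano and Rindler \cite{BIR} proved that \eqref{eq:FM} alone does not $\Gamma$-converge to a fracture energy: an internal length is missing. Bonhomme \cite{B} showed that the mesh can supply it. She restricts \eqref{eq:FM} to finite elements on planar triangulations with edges at least $h_\e$ and angles at least $\theta_0$. Suppose $\eta_\e/\e\to\alpha$ and $h_\e/\e\to\beta\in(0,\infty)$. For $\alpha=0$ her $\Gamma$-limit is Griffith's energy. In the critical regime $\alpha\in(0,\infty)$ it is a cohesive energy, whose surface density is positive at the origin and linear for large openings.

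\subsection{Motivation and results}
The static analysis of \cite{B} is meant to prepare the study of the evolutions. Limits of evolutions are known for several brittle models. They were obtained by Giacomini \cite{G} for phase fields, by Crismale, Friedrich and Seutter \cite{CFS} for adaptive meshes, and by Duong and Friedrich \cite{DF} for eigenfracture. This paper treats the critical regime.

Our first result is negative. Take $\O=(0,1)^2$ and $\mathbf A_0=\mathbf A_1={\rm Id}$, and impose the load $t$ through
\begin{equation}\label{eq:test}
u_2=0\ \text{ on }\{x_2=0\},\qquad u_2=t\ \text{ on }\{x_2=1\}.
\end{equation}
Put $\sigma=\sqrt{2\alpha\kappa}$. For $t\ge\sigma+\beta\sin\theta_0\sqrt{2\kappa/\alpha}$, the minimum of the $\Gamma$-limit of \cite{B} is $\sigma t-\sigma^2/2$. It is attained by a horizontal crack with opening $t-\sigma$. As $t$ increases, these minimizers form the simplest evolution of the limit model. That evolution cannot be approximated.

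\begin{thm}\label{thm:nogo}
Let $\alpha,\beta\in(0,\infty)$ and $s<t$. Let $u^s_\e,u^t_\e\in H^1(\O;\R^2)$ satisfy \eqref{eq:test} with the loads $s$ and $t$, and let $D^s_\e\subset D^t_\e\subset\overline\O$. Assume that $D^t_\e\setminus D^s_\e$ is, up to a null set, a union of non-overlapping triangles with edges at least $h_\e$ and angles at least $\theta_0$. If
$$\mathcal E_\e(u^s_\e,D^s_\e)\to\sigma s-\frac{\sigma^2}2\quad\text{and}\quad\mathcal E_\e(u^t_\e,D^t_\e)\to\sigma t-\frac{\sigma^2}2,$$
then $t-s\ge\beta\sin\theta_0\sqrt{\kappa/(2\alpha)}$.
\end{thm}

This covers every fixed mesh of the square. It also covers adaptive meshes that keep their damaged triangles, which is the rule used in \cite{CFS}. The obstruction is that a cohesive crack must thicken continuously, whereas a row of elements cannot.

We therefore separate the internal length from the mesh. We keep the two phases, their scaling and the irreversibility constraint. As in the eigenfracture method of Schmidt, Fraternali and Ortiz \cite{SFO}, we charge the volume of the neighborhood $D^r=\{x\in\R^n:\dist(x,D)<r\}$ instead of that of $D$.

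Let $n\ge2$, $N\ge1$, and let $\O\subset\R^n$ be a bounded Lipschitz open set. We assume the following.
\begin{itemize}[leftmargin=*,label=-]
\item The sound energy $W_1:\R^{N\times n}\to[0,\infty)$ is quasiconvex and $C^1$, and $C^{-1}|\xi|^2-C\le W_1(\xi)\le C(1+|\xi|^2)$.
\item The damaged energy $W_0:\R^{N\times n}\to[0,\infty)$ satisfies $|W_0(\xi)-W_0(\xi')|\le C(1+|\xi|+|\xi'|)|\xi-\xi'|$. For some symmetric positive definite $A_0\in\R^{n\times n}$,
\begin{equation}\label{eq:W0}
W_0(\xi)=\tfrac12\,\xi A_0:\xi+o(|\xi|^2)\quad\text{as }|\xi|\to\infty .
\end{equation}
\item We have $\eta_\e/\e\to\alpha$ and $r=\beta\e$, with $\alpha,\beta,\kappa\in(0,\infty)$.
\item The meshes $\mathcal T_\e$ are locally finite, conforming, uniformly shape regular triangulations of $\R^n$ by closed simplices of diameter at most $h_\e=o(\e)$.
\item The boundary datum $w$ belongs to $W^{1,1}(0,T;C^1(\overline\O;\R^N))$.
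\end{itemize}
For $N=1$ and quadratic $W_0,W_1$, the elastic energy is the antiplane version of that in \eqref{eq:FM}, with arbitrary anisotropy. For $N=n$ we are in finite elasticity, as in \cite{DFT}, and the assumptions allow frame indifference.

Let $X_\e$ be the space of continuous maps $\R^n\to\R^N$ that are affine on each simplex and vanish outside $\O$. Let $\mathcal D_\e$ be the family of all unions of simplices that meet $\O$. We set
$$\F_\e(u,D)=\int_{\O\setminus D}W_1(\nabla u)\,dx+\eta_\e\int_{\O\cap D}W_0(\nabla u)\,dx+\frac\kappa\e|D^r| .$$
Take any subdivisions $0=t^\e_0<t^\e_1<\cdots$ of $[0,T]$ whose step tends to $0$. Starting from $D_{-1}=\emptyset$, choose
\begin{equation}\label{eq:scheme}
(u_i,D_i)\in\operatorname{argmin}\big\{\F_\e(u,D):u\in w(t^\e_i)+X_\e,\ D\in\mathcal D_\e,\ D\supset D_{i-1}\big\}.
\end{equation}
Minimizers exist because the problem is finite dimensional and coercive. We put $(u_\e(t),D_\e(t))=(u_i,D_i)$ and $z_\e(t)=u_i-w(t_i^\e)$, where $t^\e_i$ is the last node not exceeding $t$.

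To describe the limit, let $\A$ be the set of all $z\in SBV^2(\R^n;\R^N)$ that vanish outside $\O$. For $u=w(t)+z$ we write $J_u=J_z$ and $[u]=[z]$, so that cracks may run along $\partial\O$. A \emph{thickness} is a Borel function $\ell:\overline\O\to[0,\infty)$ such that $K_\ell=\{\ell>0\}$ is countably $\HH$-rectifiable. Let $\nu$ be its normal. We define
$$\F(u,\ell)=\int_\O W_1(\nabla u)\,dx+\int_{K_\ell}\Big(2\beta\kappa+\kappa\ell+\frac{\alpha\,A_0\nu\cdot\nu}{2\ell}\,|[u]|^2\Big)\,d\HH$$
if $J_u\subset K_\ell$, and $\F(u,\ell)=+\infty$ otherwise. Relations between cracks or thicknesses are understood $\HH$-a.e.

\begin{defn}
A \emph{cohesive evolution} consists of maps $u(t)\in w(t)+\A$ and thicknesses $\ell(t)$, $t\in[0,T]$, with the following properties.
\begin{itemize}[leftmargin=*,label=-]
\item \emph{Irreversibility:} $\ell(s)\le\ell(t)$ for $s\le t$.
\item \emph{Global stability:} $\F(u(t),\ell(t))\le\F(u',\ell')$ for all $u'\in w(t)+\A$ and all $\ell'\ge\ell(t)$. At $t=0$ this holds for every thickness $\ell'$.
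\item \emph{Energy balance:} the power $P(t)=\int_\O DW_1(\nabla u(t)):\nabla\dot w(t)\,dx$ is integrable, and $\F(u(t),\ell(t))=\F(u(0),\ell(0))+\int_0^tP(s)\,ds$ for all $t$.
\end{itemize}
\end{defn}

Our main result is the following.

\begin{thm}\label{thm:main}
For every sequence $\e\to0$ and every choice of minimizers in \eqref{eq:scheme}, there are a subsequence and a cohesive evolution $(u,\ell)$ such that, for all $t\in[0,T]$,
$$\F_\e(u_\e(t),D_\e(t))\to\F(u(t),\ell(t)),\qquad \frac1\e\1_{D_\e(t)^r}\,dx\overset*\rightharpoonup(2\beta+\ell(t))\,\HH\llcorner K_{\ell(t)},$$
and $u_\e(t)\to u(t)$ in $L^1(\O)$ along a further subsequence depending on $t$. If $W_1$ is strictly convex, no further extraction is needed. Moreover, the thickness records the maximal opening:
\begin{equation}\label{eq:flow}
\ell(t)=\sqrt{\frac{\alpha\,A_0\nu\cdot\nu}{2\kappa}}\ \operatorname*{ess\,sup}_{0\le s\le t}|[u(s)]| .
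\end{equation}
\end{thm}

The essential supremum is that of a family of functions, with respect to $\HH$.

Under increasing opening, the surface density is $2\beta\kappa+\sqrt{2\alpha\kappa A_0\nu\cdot\nu}\,|[u]|$. This is the law of \cite{ALRC,DMI}, to which the critical regime is compared in \cite{B}. Under decreasing opening, $\ell$ is frozen and the crack is a linear spring. The memory variable and the unloading rule are usually postulated in cohesive fracture. Here both follow from the single constraint $D\supset D_{i-1}$.

The closest results are \cite{DF} and \cite{CF}. The first treats essentially the present scheme for scalar displacements and $\eta_\e=0$, where the limit is brittle. In the second, Crismale and Friedrich construct cohesive evolutions with a free crack path. Their model is scalar, has a bounded surface density and no elastic unloading, and is not derived from damage. Derivations of cohesive energies from damage such as \cite{DMI,ABS,B} are static. Related evolution problems have been treated in dimension one \cite{BCI,B1} and along a prescribed interface \cite{BDRT}.

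\begin{rem}
Two problems remain open here. Theorem \ref{thm:main} does not cover linearized elasticity beyond antiplane shear. We need coercivity in the full gradient, together with \eqref{eq:W0}, so that a damaged layer responds in the same way to all directions of opening. Theorem \ref{thm:nogo} does not cover schemes that remesh the damaged set.
\end{rem}

\subsection{Strategy of proof}
Normalize the constants so that a flat layer of width $c\e$ and opening $a$ stores the energy $|a|^2/c$ and costs $2\beta+c$ per unit area. The actual damaged set may be rough, branched or perforated. Near a point of the limit crack it still acts as a spring, with some effective thickness $c$. Its cost $m$ per unit area satisfies
$$G:=m-2\beta-c\ge0 .$$
We call $G$ the \emph{waste}.

In the limit model, increasing the thickness by $\delta$ costs $\delta$. For a rough layer it can cost more, so stability does not pass to the limit directly. A similar obstruction was found in \cite{CF}. From that paper we take the idea of comparing the states at two nearby times, and of proving energy convergence before stability. Here, however, each thickening creates a new boundary, which could be rougher than the previous one.

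The main step, Proposition \ref{prop:thick}, shows that a layer with waste $G$ can be thickened by $\delta$ at the cost $\delta(1+\Lambda G)$. Indeed, the waste controls the tilt of the level sets of the distance to the layer, averaged over distances up to $r$. A weighted form of Kneser's inequality \cite{K} transfers this bound to the two thin shells that the thickening affects. The error is linear in both $G$ and $\delta$, and so minimality yields
$$G(t)\le G(s)\big(1+\Lambda(c(t)-c(s))\big)+R .$$
The sum of the remainders $R$ tends to zero along suitable time subdivisions. By Gronwall's lemma, no damage is ever wasted.

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects preliminary results, and Section \ref{sec:nogo} proves Theorem \ref{thm:nogo}. Section \ref{sec:layers} studies damaged layers near one point. Section \ref{sec:upper} assembles them into competitors for \eqref{eq:scheme}. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

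\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation}
We follow \cite{AFP} for functions of bounded variation. The space $SBV^2$ consists of the $SBV$ functions with $\nabla z\in L^2$ and $\HH(J_z)<\infty$. We write $\sigma_\rho$ for the area of an $(n-1)$-dimensional disc of radius $\rho$, and $\V_\e(D)=|D^r|/\e$. Let $\mu$ be a finite measure and $K$ a countably rectifiable set. Then $\mu(\overline B_\rho(x))/\sigma_\rho$ has a finite limit as $\rho\to0$ for $\HH$-a.e.\ $x\in K$. This limit is the density of $\mu$ with respect to $\HH\llcorner K$.

Outside Section \ref{sec:nogo}, we divide the energy by $\kappa$ and assume $\kappa=1$. For matrices and row vectors we put $|\xi|_0^2=\frac\alpha2\,\xi A_0:\xi$, so that $|a\otimes\nu|_0=|a||\nu|_0$. If $w_\e$ is bounded in $C^1$ and $\e\int_\O|\nabla z_\e|^2$ is bounded, then \eqref{eq:W0} gives
\begin{equation}\label{eq:rec}
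\eta_\e\int_{\O\cap D_\e}W_0(\nabla w_\e+\nabla z_\e)=\e\int_{\O\cap D_\e}|\nabla z_\e|_0^2+o(1)
\end{equation}
for any sets $D_\e$. Quasiconvexity and the growth condition imply $|DW_1(\xi)|\le C(1+|\xi|)$. Splitting $\O$ according to the size of $|g|$, we deduce that
\begin{equation}\label{eq:uc}
\int_\O|DW_1(g+g')-DW_1(g)|\to0\quad\text{as }\|g'\|_\infty\to0,
\end{equation}
uniformly for $g$ in bounded subsets of $L^2$.

\subsection{Parallel sets}
The case $f=\zeta=1$ of the next lemma is due to Kneser \cite{K}.

\begin{lem}\label{lem:kneser}
Let $d$ be the distance to a nonempty closed set. Let $f\ge0$ be continuous on the unit sphere and $\zeta\ge0$ be Lipschitz on $\R^n$. For $b>0$ and $\lambda\ge1$,
$$\int_{\{0<d<\lambda b\}}\zeta f(\nabla d)\le\lambda^n\int_{\{0<d<b\}}\big(\zeta+\lambda b\operatorname{Lip}\zeta\big)f(\nabla d).$$
In particular $|D^{\lambda b}|\le\lambda^n|D^b|$ for every compact set $D$.
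\end{lem}

\begin{proof}
If $d$ is positive and differentiable at $x$, then $x$ has a unique nearest point $q(x)$ in the set. Put $\Psi(x)=q(x)+(x-q(x))/\lambda$. Then $d(\Psi(x))=d(x)/\lambda$ and $\nabla d(\Psi(x))=\nabla d(x)$. Adding $|x-q(x)|^2\le|x-q(y)|^2$ to the symmetric inequality gives $(q(x)-q(y))\cdot(x-y)\ge0$. Hence $(\Psi(x)-\Psi(y))\cdot(x-y)\ge|x-y|^2/\lambda$. So $\Psi$ is injective, with $\lambda$-Lipschitz inverse. Since $|\Psi(x)-x|\le d(x)$, the claim follows by a change of variables.
\end{proof}

\subsection{Compactness and approximation}

\begin{lem}\label{lem:comp}
Let $O$ be a bounded Lipschitz open set, $D_\e$ be compact, and $y_\e\in H^1(O)\cap L^\infty(O)$. Assume
$$\|y_\e\|_{L^1}+\int_{O\setminus D_\e}|\nabla y_\e|^2+\e\int_O|\nabla y_\e|^2+\V_\e(D_\e)\le C.$$
Then a subsequence converges in $L^1$ to some $y\in SBV^2(O)$. Along it, $\int_OW(\nabla y)\le\liminf\int_{O\setminus D_\e}W(\nabla y_\e)$ for $W=W_1$ and for $W=|\cdot|^2$.
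\end{lem}

\begin{proof}
Since $|D_\e|\le C\e$, the sequence is bounded in $W^{1,1}$. So a subsequence converges in $L^1$ to some $y\in BV$. By the coarea formula, there is $s_\e\in(0,r)$ such that $D_\e^{s_\e}$ has perimeter at most $|D_\e^r|/r\le C$. Now apply Ambrosio's compactness and lower semicontinuity theorems \cite[Theorems 4.36 and 5.29]{AFP} to $y_\e\1_{O\setminus D_\e^{s_\e}}$.
\end{proof}

We need a mollifier that respects the boundary condition. As $\O$ is Lipschitz, there are $b_0\in(0,\frac12)$ and $Z\in C_c^\infty(\R^n;\R^n)$, with $|Z|\le\frac12$, having the following property. For small $\gamma$, the ball $B_{b_0\gamma}(x+\gamma Z(x))$ misses $\O$ whenever $\dist(x,\R^n\setminus\O)\le b_0\gamma$. With a standard kernel $\varrho$, set
$$M_\gamma y(x)=(\varrho_{b_0\gamma}*y)(x+\gamma Z(x)).$$
If $y=0$ outside $\O$, then $M_\gamma y=0$ within distance $b_0\gamma$ of $\R^n\setminus\O$. Moreover $\nabla M_\gamma y=(M_\gamma\nabla y)(I+\gamma\nabla Z)$, and
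\begin{equation}\label{eq:moll}
|\nabla M_\gamma y(x)|+\gamma|\nabla^2M_\gamma y(x)|\le\frac C{\gamma^n}\int_{B_\gamma(x)}|\nabla y|,\qquad\int_A|M_\gamma g|_0^2\le(1+C\gamma)\int_{A^\gamma}|g|_0^2 .
\end{equation}

\begin{lem}\label{lem:fe}
Let $y_\e\in H^1_0(\O;\R^N)$ and let $D'_\e$ be compact. Assume that $\nabla y_\e=g_\e+q_\e$, where $g_\e\to g$ in $L^2$ and $q_\e=0$ outside $D'_\e$. Assume also that $\e\int|q_\e|^2+\V_\e(D'_\e)$ is bounded and that $w_\e\to w_0$ in $C^1$. Then there are $\hat z_\e\in X_\e$ and $\hat D_\e\in\mathcal D_\e$ such that $\hat D_\e$ contains every simplex meeting both $\O$ and $D'_\e$, and
$$\F_\e(w_\e+\hat z_\e,\hat D_\e)\le\int_\O W_1(\nabla w_0+g)+\e\int|q_\e|_0^2+\V_\e(D'_\e)+o(1).$$
\end{lem}

\begin{proof}
Choose $\gamma=\gamma_\e$ with $h_\e\ll\gamma\ll\e$. Let $\hat z_\e$ be the Lagrange interpolation of $M_\gamma y_\e$, which belongs to $X_\e$. Let $\hat D_\e$ be the union of the simplices meeting both $\O$ and $(D'_\e)^\gamma$. By \eqref{eq:moll}, on each simplex $\Delta$,
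$$\int_\Delta|\nabla\hat z_\e-\nabla M_\gamma y_\e|^2\le C\frac{h_\e^2}{\gamma^2}\,\frac{|\Delta|}{\gamma^n}\int_{\Delta^\gamma}|\nabla y_\e|^2 .$$
If $\Delta$ meets $\O$ and is not part of $\hat D_\e$, then $q_\e=0$ on $\Delta^\gamma$. Summing over these simplices gives $\1_{\O\setminus\hat D_\e}\nabla\hat z_\e\to g$ in $L^2(\O)$. Summing over all simplices gives $\e\int|\nabla\hat z_\e|_0^2\le\e\int|q_\e|_0^2+o(1)$. Finally $\V_\e(\hat D_\e)\le(1+2\gamma/r)^n\V_\e(D'_\e)$ by Lemma \ref{lem:kneser}. We conclude with \eqref{eq:rec}.
\end{proof}

The next lemma is a rough upper bound, which will be used on small portions of cracks.

\begin{lem}\label{lem:rough}
Let $z\in\A\cap L^\infty$ and let $E\subset\R^n$ be compact. There are $y_\e\in H^1_0(\O;\R^N)$ and compact sets $S_\e\subset\overline\O$ such that $y_\e\to z$ and $\1_{\O\setminus S_\e}\nabla y_\e\to\nabla z$ in $L^2$, and
$$\limsup_{\e\to0}\Big(\e\int_E|\nabla y_\e|_0^2+\frac{|S_\e^r\cap E|}\e\Big)\le C(1+\|z\|_\infty^2)\,\HH(J_z\cap E).$$
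\end{lem}

\begin{proof}
Suppose first that $z$ has compact support in $\O$ and is $W^{1,\infty}$ outside a finite union $\Sigma$ of $(n-1)$-simplices. Then $y_\e=z\min\{1,\dist(\cdot,\Sigma)/\e\}$ and $S_\e=\overline{\Sigma^\e}\cap\overline\O$ give the bound, with $\Sigma$ in place of $J_z$.

In general, first replace $z$ by $z(\cdot+\gamma Z)$, which has compact support in $\O$. Then apply the density theorem \cite[Theorem 3.1]{CT} and multiply by a cut-off function. In both approximations, the functions and their gradients converge in $L^2$ and the $L^\infty$ bound is preserved. Also, the upper limit of the area of the jump sets in $E$ is at most that of the limit function. A diagonal argument concludes.
\end{proof}

\subsection{Energy bounds}
Let $F_\e(t)=\F_\e(u_\e(t),D_\e(t))$, and let $e_\e(t)=F_\e(t)-\V_\e(D_\e(t))$ be the elastic energy. Testing \eqref{eq:scheme} with $(w(t^\e_i),D_i)$ shows that $e_\e(t)\le C$. Hence
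\begin{equation}\label{eq:bound}
\int_{\O\setminus D_\e(t)}|\nabla z_\e(t)|^2+\e\int_\O|\nabla z_\e(t)|^2\le C .
\end{equation}
Next test with $(u_{i-1}+w(t^\e_i)-w(t^\e_{i-1}),D_{i-1})$ and sum over $i$. By \eqref{eq:bound}, the damaged phase contributes at most $C\sqrt\e\int_0^T\|\dot w\|_{C^1}$. By \eqref{eq:uc} we obtain
\begin{equation}\label{eq:ineq}
F_\e(t)\le F_\e(0)+\int_0^tP_\e(s)\,ds+o(1),\qquad P_\e(s):=\int_{\O\setminus D_\e(s)}DW_1(\nabla u_\e(s)):\nabla\dot w(s).
\end{equation}
Here $|P_\e|\le C\|\dot w\|_{C^1}$ and $F_\e(0)\le C$. So the measures $\mu_\e(t)=\e^{-1}\1_{D_\e(t)^r}\,dx$ are bounded, and they increase with $t$. By Helly's theorem we pass to a subsequence such that $\mu_\e(t)\overset*\rightharpoonup\mu(t)$ for every $t$. We write
$$m(t,x)=\lim_{\rho\to0}\frac{\mu(t)(\overline B_\rho(x))}{\sigma_\rho}$$
whenever the limit exists and is finite.

To treat the initial step like the others, we add a time $0^-<0$. We set $D_\e(0^-)=\emptyset$, $\mu(0^-)=0$, $w(0^-)=w(0)$ and $e_\e(0^-)=F_\e(0)$. For every $s\in\{0^-\}\cup[0,T]$, \eqref{eq:scheme} then gives functions $w_\e\to w(s)$ in $C^1$ such that
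\begin{equation}\label{eq:stab}
e_\e(s)\le\F_\e(w_\e+z,D)-\V_\e(D_\e(s))\quad\text{for all }z\in X_\e,\ D\in\mathcal D_\e\text{ with }D\supset D_\e(s).
\end{equation}

\section{Damage at the scale of the mesh}\label{sec:nogo}

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
Let $\Sigma=\sigma e_2\otimes e_2$ and $(u,D)=(u^t_\e,D^t_\e)$. By \eqref{eq:test} we have $\int_\O\Sigma:e(u)=\sigma t$. Completing the squares,
\begin{multline*}
\mathcal E_\e(u,D)=\sigma t-\frac{\sigma^2}2|\O\setminus D|+\frac12\int_{\O\setminus D}|e(u)-\Sigma|^2\\
+\frac{\eta_\e}2\int_D\Big|e(u)-\frac\Sigma{\eta_\e}\Big|^2+\kappa\Big(1-\frac{\alpha\e}{\eta_\e}\Big)\frac{|D|}\e .
\end{multline*}
Since $|D|\le C\e$, the last term tends to $0$. Hence both integrals tend to $0$. By the Cauchy--Schwarz inequality, $\partial_2u_2-\sigma\1_{\O\setminus D}-\sigma\eta_\e^{-1}\1_D\to0$ in $L^1(\O)$. We integrate in $x_2$. The length of the vertical section of $D$ above $x_1$, divided by $\e$, then converges to $\alpha(t-\sigma)/\sigma$ in $L^1(0,1)$.

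The same holds for the load $s$. Let $\e Y_\e(x_1)$ be the length of the section of $D^t_\e\setminus D^s_\e$. Then
$$Y_\e\to\delta:=(t-s)\sqrt{\alpha/(2\kappa)}\quad\text{in }L^1(0,1).$$
Each triangle of $D^t_\e\setminus D^s_\e$ has all its heights at least $h_\e\sin\theta_0$. So its longest vertical chord has at least this length. Three quarters of its area lie on vertical chords that are at least half as long as the longest one. Therefore
$$\int_{\{2\e Y_\e\ge h_\e\sin\theta_0\}}Y_\e\,dx_1\ge\frac34\int_0^1Y_\e\,dx_1\to\frac34\,\delta>0 .$$
If $2\delta<\beta\sin\theta_0$, the left-hand side tends to $0$, which is a contradiction.
\end{proof}

\section{Damaged layers}\label{sec:layers}

We return to the setting of Theorem \ref{thm:main}. Let $B$ be an open ball and $\Pi$ an open half-space. A \emph{layer} in $B$ at time $t$ is a pair $(\varphi,S)$, with $\varphi\in H^1(B;[0,1])$ and $S\subset\overline B$ compact, such that
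$$\varphi=0\ \text{ a.e.\ in }B\setminus\O,\qquad\nabla\varphi=0\ \text{ a.e.\ in }B\setminus(D_\e(t)\cup S).$$
The set $S$ is additional damage, and $\varphi$ is a way of opening the damaged set. The \emph{misfit}, the \emph{stiffness} and the \emph{price} of the layer are, respectively,
$$|B\cap\{\varphi\ne\1_\Pi\}|,\qquad\e\int_B|\nabla\varphi|_0^2,\qquad\frac1\e|S^r\setminus D_\e(t)^r| .$$
A layer restricts to smaller balls and remains a layer at later times. Neither operation increases these three numbers.

Fix $B$ and $\Pi$ with rational parameters, and three rational upper bounds. The existence of a layer obeying these bounds is then a monotone property of $t$. By Helly's theorem and a diagonal argument, we pass to a last subsequence with the following feature. For all such data and all $t$, if a layer exists for infinitely many $\e$, then one exists for all small $\e$. This is the subsequence of Theorem \ref{thm:main}.

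A pair $(x,\nu)$, with $|\nu|=1$, is \emph{admissible} if $x\in\O$, or if $\partial\O$ is differentiable at $x$ with inner normal $\nu$. We orient rectifiable subsets of $\overline\O$ so that $(x,\nu(x))$ is admissible for $\HH$-a.e.\ $x$. Given $(x,\nu)$, we always take $\Pi=\{y:(y-x)\cdot\nu>0\}$.

\begin{defn}
Let $c>0$ and $v\ge0$. The pair $(c,v)$ is \emph{attainable} at $(t,x,\nu)$ if the following holds for every $\tau>0$. For all small $\rho$, and then for all small $\e$, there is a layer in $B_\rho(x)$ at time $t$ with
$$\text{misfit}\le\tau\rho^n,\qquad\text{stiffness}\le\Big(\frac{|\nu|_0^2}c+\tau\Big)\sigma_\rho,\qquad\text{price}\le(v+\tau)\sigma_\rho .$$
\end{defn}

In words, the thickness $c$ can be had at the price $v$. Attainability is preserved when $c$ decreases, when $v$ increases, and under limits of $(c,v)$. For $x\in\O$ it does not depend on the sign of $\nu$, since $\varphi$ can be replaced by $1-\varphi$.

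\begin{lem}\label{lem:elem}
Let $(x,\nu)$ be admissible and $s\le t$.
\begin{enumerate}[leftmargin=*,label=\rm(\roman*)]
\item In the definition, it suffices to have layers for infinitely many $\e$.
\item The pair $(c,2\beta+c)$ is attainable at all times, for every $c>0$.
\item If $(c,0)$ is attainable at time $s$, then it is attainable at time $t$.
\item If $(c,0)$ is attainable at time $t$, and $m(s,x)$ and $m(t,x)$ exist, then $(c,m(t,x)-m(s,x))$ is attainable at time $s$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), restrict the layers to a rational ball between $B_{(1-\tau)\rho}(x)$ and $B_\rho(x)$. Approximate $\Pi$ and the bounds by rational ones, use the choice of the subsequence, and restrict to $B_{(1-\tau)\rho}(x)$.

For (ii), let $\varphi$ increase linearly from $0$ to $1$ across the slab $\{0\le(y-x)\cdot\nu-\tau'\rho\le c\e\}$, with $\tau'$ small. Let $S$ be the part of this slab in $\overline B_\rho(x)$. For small $\rho$ we have $\varphi=0$ outside $\O$.

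Part (iii) is clear. For (iv), replace $S$ by $S\cup(D_\e(t)\cap\overline B_\rho(x))$. The upper limit of the price increases by at most $(\mu(t)-\mu(s))(\overline B_\rho(x))$.
\end{proof}

\subsection{Layers produced by the evolution}
We call $z$ a \emph{limit state} at time $t\in[0,T]$ if, along some subsequence, $z_\e(t)\to z$ in $L^1$ and
$$\e\1_{D_\e(t)}|\nabla z_\e(t)|_0^2\,dx\overset*\rightharpoonup\pi,\qquad\1_{\O\setminus D_\e(t)}|\nabla z_\e(t)|^2\,dx\overset*\rightharpoonup\pi' .$$
By \eqref{eq:bound}, Poincar\'e's inequality in $W^{1,1}_0$ and Lemma \ref{lem:comp}, every subsequence contains such a subsequence, and $z\in\A$. Let $p$ be the density of $\pi$ with respect to $\HH\llcorner J_z$.

The next lemma cuts the remaining sound ligaments along level sets, as in the jump transfer arguments of \cite{FL,DF}. Here we must also preserve the energy stored in the damaged phase.

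\begin{lem}\label{lem:cut}
For $\HH$-a.e.\ $x\in J_z$, the pair $(c,0)$ is attainable at $(t,x,\nu)$ whenever $c\,p(x)\le|[z](x)\otimes\nu|_0^2$.
\end{lem}

\begin{proof}
Fix a jump point $x$ at which $\pi$, $\pi'$ and $\mu(t)$ have finite densities, and put $a=[z](x)$. If $x\in\partial\O$, then $z^-(x)=0$. Constants may depend on $x$. Write $D=D_\e(t)$ and $B=B_\rho(x)$. Let $y_\e$ be the truncation to $[0,1]$ of $(z_\e(t)-z^-(x))\cdot a/|a|^2$. Then $|\nabla y_\e|_0\le|\nabla z_\e(t)|_0/|a|$.

Fix $\lambda\in(0,1)$ and an integer $k$. Put $\gamma=\lambda\e$ and $g=M_\gamma y_\e$. For $\omega\in(\frac14,\frac34)$, define
\begin{gather*}
Y=\overline B\cap\big(\{\dist(\cdot,D)\le2\gamma\}\cup\{kg+\omega\in\mathbb Z\}\big),\qquad S=\overline B\cap\{\dist(\cdot,Y)\le\gamma\},\\
\zeta=\min\Big\{1,\frac{\dist(\cdot,Y)}\gamma\Big\},\qquad\varphi=(1-\zeta)g+\zeta\,\frac{\lfloor kg+\omega\rfloor}k .
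\end{gather*}
The integer part is locally constant outside $Y$. So $\varphi$ is Lipschitz, $\nabla\varphi=0$ outside $S$, and
\begin{equation}\label{eq:gradphi}
|\nabla\varphi|_0\le|\nabla g|_0+\frac C{k\gamma}\1_S .
\end{equation}
Also $\varphi=g=0$ in $B\setminus\O$ when $\rho$ is small. Thus $(\varphi,S)$ is a layer.

\emph{Price.} Apply Lemma \ref{lem:kneser} with a cut-off function supported in $B_{2\rho}(x)$. It gives
$$\limsup_{\e\to0}\frac1\e\big|B^r\cap D^{r+3\gamma}\setminus D^r\big|\le C\lambda\,\mu(t)(\overline B_{2\rho}(x))\le C\lambda\sigma_\rho .$$
To treat the rest of $Y$, use a grid of cubes $Q$ of diameter $\gamma$. Suppose $Q$ contains a point of $\overline B$ at distance more than $2\gamma$ from $D$. Then $Q^\gamma$ misses $D$, and \eqref{eq:moll} gives $\operatorname{osc}_Qg\le C\gamma^{1-n}\int_{Q^\gamma}|\nabla y_\e|$. The values of $\omega$ for which $kg+\omega$ takes an integer value on $Q$ have measure at most $k\operatorname{osc}_Qg$. We can therefore choose $\omega$ so that this happens for at most
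$$Ck\gamma^{1-n}\int_{B_{2\rho}(x)\setminus D}|\nabla y_\e|$$
of these cubes. Each of them adds at most $C\e^n$ to $|S^r|$. The upper limit of the last integral is at most $C\rho^{n/2}\pi'(\overline B_{2\rho}(x))^{1/2}\le C\rho^{1/2}\sigma_\rho$. Hence the upper limit of the price is at most $C(\lambda+k\lambda^{1-n}\rho^{1/2})\sigma_\rho$. In particular, $|S|\le C\e\sigma_\rho$ when $\rho$, and then $\e$, are small.

\emph{Stiffness.} By \eqref{eq:moll} and \eqref{eq:gradphi}, the upper limit of its square root is at most $\pi(\overline B)^{1/2}/|a|+C\sigma_\rho^{1/2}/(k\lambda)$.

\emph{Misfit.} Outside $S$, we have $\varphi=\1_\Pi$ wherever $|g-\1_\Pi|<1/(4k)$. So the misfit is at most $|S|+4k\|g-\1_\Pi\|_{L^1(B)}$. Its upper limit is $o(\rho^n)$, because $x$ is a jump point.

We now choose $\lambda$ small, then $k$ large, then $\rho$ small, and use Lemma \ref{lem:elem}(i).
\end{proof}

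\subsection{Thickening a layer}

\begin{prop}\label{prop:thick}
Let $(x,\nu)$ be admissible. Assume that $m=m(t,x)$ exists and that $(c,0)$ is attainable at $(t,x,\nu)$. Then
$$G:=m-2\beta-c\ge0 .$$
Moreover, for every $L>0$ there is $\Lambda=\Lambda(L,n,\beta,A_0)>0$ such that, if $\Lambda G\le1$ and $0\le\delta\le L$, the pair $(c+\delta,\,\delta(1+\Lambda G))$ is attainable at $(t,x,\nu)$.
\end{prop}

\begin{proof}
Let $\theta\in(0,\frac14)$. Take layers $(\varphi,S)$ in $B=B_\rho(x)$ as in the definition, with $\tau=\theta^2$, and put $D'=D_\e(t)\cup S$. Choose $\zeta\in C^1_c(B;[0,1])$ with $\zeta=1$ on $B_{(1-\theta)\rho}(x)$ and $|\nabla\zeta|\le2/(\theta\rho)$. We write
$$\av g=\frac1{\e\sigma_\rho}\int\zeta g .$$
In this proof, $o(1)$ is a quantity that vanishes as $\e\to0$, then $\rho\to0$, then $\theta\to0$.

Suppose $f\in H^1(B;[0,1])$ differs from $\1_\Pi$ on a set of measure at most $C\theta^2\rho^n$. Then an integration by parts gives
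\begin{equation}\label{eq:flux}
\av{\e\nabla f}=-\frac1{\sigma_\rho}\int f\,\nabla\zeta=\nu+o(1).
\end{equation}

\medskip\noindent\textbf{Step 1: the waste controls the tilt.}
The function $\varphi$ is constant on each connected component of $B\setminus D'$. Let $U_+$ be the union of those on which $\varphi=1$, and $U_-$ the union of those on which $\varphi=0$. Put $d_\pm=\dist(\cdot,\R^n\setminus U_\pm)$ and $C_\pm=\{0<d_\pm<r\}$.

We have $\partial U_\pm\subset D'\cup\partial B$. By Lemma \ref{lem:kneser}, for each fixed $b$ the sets $D'$ and $\{0<d_\pm\le b\e\}$ have vanishing measure as $\e\to0$. So \eqref{eq:flux} applies to $\min\{d_+/r,1\}$ and to $1-\min\{d_-/r,1\}$. It gives
$$\av{\1_{C_+}}=\beta+X+o(1),\qquad\av{\1_{C_-}}\ge\beta+o(1),\qquad\text{where }X:=\av{(1-\partial_\nu d_+)\1_{C_+}}\ge0 .$$
Applied to $\varphi$, it gives $|\nu|_0+o(1)\le\av{\e^2|\nabla\varphi|_0^2}^{1/2}\av{\1_{D'}}^{1/2}$. By the bound on the stiffness, $\av{\1_{D'}}\ge c+o(1)$.

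The sets $C_+$, $C_-$ and $D'$ are disjoint. For small $\e$, their parts in the support of $\zeta$ lie in $(D')^r$. By the bound on the price, $\av{\1_{(D')^r}}\le m+o(1)$. Hence
\begin{equation}\label{eq:tilt}
0\le X\le G+o(1).
\end{equation}
This proves the first claim.

\medskip\noindent\textbf{Step 2: the tilt in thin shells.}
Let $U=\{d_+>r\}$, and define
$$\psi=d_+\ \text{ in }U,\qquad\psi=r-\dist(\cdot,U)\ \text{ outside }U .$$
This function is $1$-Lipschitz, $|\nabla\psi|=1$ a.e., and $\{\psi>0\}=U^r\subset U_+$. For $0\le a<b$, put
$$\Sigma_{a,b}=\{a\e<\psi<b\e\},\qquad X(a,b)=\av{(1-\partial_\nu\psi)\1_{\Sigma_{a,b}}} .$$
Applying \eqref{eq:flux} to a rescaled truncation of $\psi$, we get
\begin{equation}\label{eq:shell}
\av{\nabla\psi\,\1_{\Sigma_{a,b}}}=(b-a)\nu+o(1),\qquad\av{\1_{\Sigma_{a,b}}}=b-a+X(a,b)+o(1).
\end{equation}
Fix $s>0$ and put $\Gamma=((1+s/\beta)^n-1)G$. We claim that
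\begin{equation}\label{eq:claim}
X(\beta,\beta+s)\le\Gamma+o(1),\qquad X(0,s)\le\Gamma+o(1).
\end{equation}
We use Lemma \ref{lem:kneser} twice. In both cases the term containing $\operatorname{Lip}\zeta$ is $o(1)$, because it is integrated over a set of vanishing measure.

First apply the lemma to $d_+$, with $f(q)=1-q\cdot\nu$. This gives $X+X(\beta,\beta+s)\le(1+s/\beta)^nX+o(1)$. With \eqref{eq:tilt}, this is the first inequality.

Next, $\Sigma_{0,\beta}\subset C_+$ up to a null set. Comparing volumes by \eqref{eq:shell} and Step 1, we get $X(0,\beta)\le G+o(1)$. If $s<\beta$, apply the lemma to $\dist(\cdot,U)$, with $f(q)=1+q\cdot\nu$. This gives $(1-s/\beta)^nX(0,\beta)\le X(s,\beta)+o(1)$, and so
$$X(0,s)=X(0,\beta)-X(s,\beta)\le\frac{ns}\beta\,G+o(1)\le\Gamma+o(1).$$
If $s\ge\beta$, use the first inequality with $s-\beta$ in place of $s$. It gives $X(0,s)\le(s/\beta)^nG+o(1)\le\Gamma+o(1)$. This proves \eqref{eq:claim}.

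\medskip\noindent\textbf{Step 3: the new layer.}
Let $f$ be the truncation of $\psi/(s\e)$ to $[0,1]$. For a unit vector $q$ we have $|q-\nu|^2=2(1-q\cdot\nu)$. With the scalar product associated with $|\cdot|_0$, it follows that
$$|q|_0^2\le2(\nu,q)_0-|\nu|_0^2+C_0|\nu|_0^2(1-q\cdot\nu),$$
where $C_0$ depends only on $A_0$. By \eqref{eq:shell} and \eqref{eq:claim},
$$\av{\e^2|\nabla f|_0^2}=\frac1{s^2}\av{|\nabla\psi|_0^2\,\1_{\Sigma_{0,s}}}\le\frac{|\nu|_0^2}{c'}+o(1),\qquad c':=\frac{s^2}{s+C_0\Gamma}\ge s-C_0\Gamma .$$
In $B'=B_{(1-2\theta)\rho}(x)$, define
$$\varphi'=\frac{c\varphi+c'f}{c+c'},\qquad S'=(S\cap\overline{B'})\cup\overline{\Sigma_{0,s}\cap B'} .$$
Since $f=0$ outside $U_+$, this is a layer. Its misfit is at most $C\theta^2\rho^n$ for small $\e$. The gradients of $\varphi$ and $f$ are carried by the disjoint sets $D'$ and $U_+$. So the stiffness is at most $(|\nu|_0^2/(c+c')+o(1))\sigma_\rho$.

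To estimate the price, let $y\in(\Sigma_{0,s}\cap B')^r\setminus(D')^r$. For small $\e$ we have $\zeta(y)=1$ and $B_r(y)\subset B\setminus D'$. This ball meets $U_+$, so it lies in $U_+$. Hence $d_+(y)\ge r$. Also $\psi(y)<s\e+r$, because $\psi$ is $1$-Lipschitz. So $y\in\Sigma_{\beta,\beta+s}$, unless $y$ belongs to the null set $\{d_+=r\}$. By \eqref{eq:shell} and \eqref{eq:claim}, the price is at most $(s+\Gamma+o(1))\sigma_\rho$. Thus $(c+c',s+\Gamma)$ is attainable.

Finally, there is $\Lambda_1=\Lambda_1(L,n,\beta)$ such that $\Gamma\le\Lambda_1sG$ for $s\le2L$. Put $\Lambda=2(C_0+1)\Lambda_1$. If $\Lambda G\le1$ and $0<\delta\le L$, choose $s=\delta/(1-C_0\Lambda_1G)\le2L$. Then $c'\ge\delta$ and $s+\Gamma\le\delta(1+\Lambda G)$.
\end{proof}

\section{The upper bound}\label{sec:upper}

\begin{prop}\label{prop:upper}
Let $s\in\{0^-\}\cup[0,T]$ and $z\in\A$. Let $c$ and $v$ be Borel functions on $J_z$ such that $(c(x),v(x))$ is attainable at $(s,x,\nu(x))$ for $\HH$-a.e.\ $x\in J_z$. Then
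$$\limsup_{\e\to0}e_\e(s)\le\int_\O W_1(\nabla w(s)+\nabla z)+\int_{J_z}\Big(\frac{|[z]\otimes\nu|_0^2}c+v\Big)\,d\HH .$$
\end{prop}

\begin{proof}
We pass to a subsequence realizing the upper limit. We may assume that the surface integrand, which we call $f$, is integrable. Projecting the values of $z$ onto large balls of $\R^N$ reduces the jumps, and the gradients converge in $L^2$. So we may also assume that $z$ is bounded. Fix a small $\theta>0$. Constants $C$ may depend on $z$, but not on $\theta$.

\medskip\noindent\textbf{Step 1: choice of the balls.}
For $x\in J_z$ and $B=B_\rho(x)$, put $B^\pm=\{y\in B:\pm(y-x)\cdot\nu>\theta\rho\}$. For a.e.\ $x$ we have $\HH(J_z\cap B^\pm)=o(\sigma_\rho)$. We apply the Poincar\'e inequality in $SBV$ \cite[Theorem 4.14 and Remark 4.15]{AFP} to each component of $z$, after a bi-Lipschitz change of variables. It provides truncations $\bar z^\pm$ of $z$ on $B^\pm$ and medians $b^\pm\in\R^N$ such that
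\begin{equation}\label{eq:poinc}
\int_{B^\pm}|\bar z^\pm-b^\pm|^2\le C\rho^2\int_B|\nabla z|^2,\qquad|\{\bar z^\pm\ne z\}|=o(\rho^n),\qquad b^\pm\to z^\pm(x).
\end{equation}
If $x\in\O$, we require $\overline B\subset\O$. If $x\in\partial\O$ and $\rho$ is small, then $B^+\subset\O$, while $B^-$ misses $\O$ and $b^-=0$.

For a.e.\ $x$ and all small $\rho$, the following properties also hold.
\begin{itemize}[leftmargin=*,label=-]
\item For small $\e$, there are layers $(\varphi_\e,S_\e)$ in $B$ for the pair $(c(x),v(x))$, with $\tau=\theta^2$. Moreover $|\{\bar z^\pm\ne z\}|\le\theta^2\rho^n$.
\item We have $\HH(J_z\cap B)\ge\sigma_\rho/2$ and $\HH(J_z\cap\overline B\setminus B_{(1-2\theta)\rho}(x))\le C\theta\sigma_\rho$.
\item With $a=b^+-b^-$, since a.e.\ $x$ is a Lebesgue point of $f$,
\begin{equation}\label{eq:cell}
|a|^2\,\e\int_B|\nabla\varphi_\e|_0^2+\frac1\e|S_\e^r\setminus D_\e(s)^r|\le\int_{J_z\cap B}f\,d\HH+C\theta\sigma_\rho .
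\end{equation}
\end{itemize}
By the Vitali--Besicovitch theorem, finitely many such balls $B_j$, with disjoint closures, cover $J_z$ up to a set of area $\theta$. Their radii satisfy $\sum_j\sigma_{\rho_j}\le2\HH(J_z)$. Since $|J_z|=0$, we can also arrange that $\sum_j\int_{B_j}|\nabla z|^2\le\theta^3$.

\medskip\noindent\textbf{Step 2: modification of $z$.}
We work in one of these balls and omit the index. By Lemma \ref{lem:comp}, a subsequence of $\varphi_\e$ converges a.e.\ and in $L^2$ to some $\varphi\in SBV^2(B)$ with $\nabla\varphi=0$. It satisfies $|\{\varphi\ne\1_\Pi\}|\le\theta^2\rho^n$.

Let $\zeta$ be the cut-off function in the proof of Proposition \ref{prop:thick}. Put $\tilde z=z-\zeta(\bar z^\pm-b^\pm)$ on $B^\pm$, and $\tilde z=z$ elsewhere. In $(B^+\cup B^-)\cap B_{(1-\theta)\rho}(x)$, the functions $\tilde z$ and $b^-+a\varphi$ agree outside a set of measure $3\theta^2\rho^n$. By Fubini's theorem, there is a concentric ball $B'$, of radius between $(1-2\theta)\rho$ and $(1-\theta)\rho$, such that their traces on $\partial B'$ agree outside a set of area $C\theta\sigma_\rho$.

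Define $z'=b^-+a\varphi$ in $B'$ and $z'=\tilde z$ in $B\setminus B'$. We do this in every ball and keep $z'=z$ elsewhere. Then $z'\in\A$ and $\|z'\|_\infty\le C$. By \eqref{eq:poinc},
$$\int_\O|\nabla z'-\nabla z|^2\le\frac C{\theta^2}\sum_j\int_{B_j}|\nabla z|^2\le C\theta .$$
Outside the balls $B'_j$, new jumps occur only on $\partial B'_j$ and on the flat parts of $\partial B_j^\pm$. Hence $\HH(J_{z'}\setminus\bigcup_jB'_j)\le C\theta$. We can therefore choose concentric balls $B''_j\subset\subset B'_j$ such that
$$\HH(J_{z'}\cap E)\le C\theta,\qquad\text{where }E:=\overline{\O^1}\setminus\bigcup_jB''_j .$$

\medskip\noindent\textbf{Step 3: the competitor.}
Let $(y_\e,S_{0,\e})$ be given by Lemma \ref{lem:rough} for $z'$ and $E$. Choose $\zeta_j\in C^1_c(B'_j;[0,1])$ equal to $1$ near $\overline{B''_j}$, and put $\zeta_0=1-\sum_j\zeta_j$. Define
$$y'_\e=\zeta_0y_\e+\sum_j\zeta_j(b_j^-+a_j\varphi_{j,\e}),\qquad D'_\e=D_\e(s)\cup(S_{0,\e}\cap\operatorname{supp}\zeta_0)\cup\bigcup_jS_{j,\e}.$$
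Then $y'_\e\in H^1_0(\O;\R^N)$. The field
$$q_\e=\zeta_0\1_{S_{0,\e}}\nabla y_\e+\sum_j\zeta_j\,a_j\otimes\nabla\varphi_{j,\e}$$
vanishes outside $D'_\e$. In $B'_j$, both $y_\e$ and $b_j^-+a_j\varphi_{j,\e}$ converge to $z'$ in $L^2$, and $\nabla z'=0$. Hence $\nabla y'_\e-q_\e\to\nabla z'$ in $L^2$. By convexity, \eqref{eq:cell} and Lemma \ref{lem:rough},
$$\limsup_{\e\to0}\Big(\e\int|q_\e|_0^2+\V_\e(D'_\e)-\V_\e(D_\e(s))\Big)\le\int_{J_z}f\,d\HH+C\theta .$$
Lemma \ref{lem:fe} turns $(y'_\e,D'_\e)$ into a competitor for \eqref{eq:stab}. We obtain
$$\limsup_{\e\to0}e_\e(s)\le\int_\O W_1(\nabla w(s)+\nabla z')+\int_{J_z}f\,d\HH+C\theta,$$
and it remains to let $\theta\to0$.
\end{proof}

\section{Cohesive fracture}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1: energies and powers.}
Let $z$ be a limit state at time $t$, and put $u=w(t)+z$. By Lemma \ref{lem:cut} and the first claim of Proposition \ref{prop:thick}, we have $p>0$ a.e.\ on $J_z$. Moreover, $c_z:=|[z]\otimes\nu|_0^2/p$ satisfies
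\begin{equation}\label{eq:cz}
(c_z,0)\text{ is attainable at time }t\quad\text{and}\quad2\beta+c_z\le m(t)\qquad\text{a.e.\ on }J_z .
\end{equation}
Consider the subsequence that defines $z$. By Lemma \ref{lem:comp}, the lower limit of the sound energy is at least $\int_\O W_1(\nabla u)$. By \eqref{eq:rec}, that of the damaged energy is at least $\int_{J_z}p\,d\HH$. By Proposition \ref{prop:upper} and \eqref{eq:cz}, the sum of these two bounds is at least $\limsup e_\e(t)$, taken along the whole sequence. Since every subsequence produces a limit state, $e_\e(t)$ converges, and its limit is
\begin{equation}\label{eq:e}
e(t)=\int_\O W_1(\nabla u)+\int_{J_z}\frac{|[z]\otimes\nu|_0^2}{c_z}\,d\HH .
\end{equation}
It also follows that the sound energy converges to $\int_\O W_1(\nabla u)$ along the subsequence.

We now argue as in \cite{DFT}. Apply Lemma \ref{lem:comp} to $u_\e(t)+\lambda\dot w(t)$, subtract the sound energies, divide by $\lambda$, and let $\lambda\to0^\pm$. By \eqref{eq:uc}, we get $P_\e(t)\to\int_\O DW_1(\nabla u):\nabla\dot w(t)$ along the subsequence.

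The function $P(t)=\limsup_\e P_\e(t)$ is integrable. For each $t$, choose a limit state $z(t)$ along a subsequence realizing this upper limit, and put $u(t)=w(t)+z(t)$. Then $P$ is the power of $u$. Let $F(t)=e(t)+\mu(t)(\R^n)=\lim_\e F_\e(t)$, and $F(0^-)=e(0^-)=F(0)$. By \eqref{eq:ineq} and Fatou's lemma,
\begin{equation}\label{eq:up}
F(t)\le F(0)+\int_0^tP .
\end{equation}

Fix $t_*\in[0,T]$. By \cite[Lemma 4.12]{DFT}, there is a sequence of subdivisions $0=t_0<\dots<t_k=t_*$, with vanishing step, along which
$$\sum_{i=1}^k\int_{t_{i-1}}^{t_i}\Big(|P(t_i)-P(s)|+\|\dot w(t_i)-\dot w(s)\|_{C^1}\Big)\,ds\to0 .$$
Put $t_{-1}=0^-$ and
$$Q_i=\int_\O\Big(W_1(\nabla u(t_i))-W_1\big(\nabla w(t_{i-1})+\nabla z(t_i)\big)\Big),\qquad 0\le i\le k .$$
By \eqref{eq:uc}, along these subdivisions,
\begin{equation}\label{eq:riemann}
\sum_{i=0}^kQ_i\to\int_0^{t_*}P .
\end{equation}

\medskip\noindent\textbf{Step 2: the waste during one time interval.}
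Let $I$ be the countable set of all the nodes of these subdivisions. For $t\in I\cup\{0^-\}$, define
$$K(t)=\bigcup_{s\in I,\ s\le t}J_{z(s)},\qquad c(t)=\sup_{s\in I,\ s\le t}c_{z(s)}\1_{J_{z(s)}},$$
with $K(0^-)=\emptyset$ and $c(0^-)=0$. Put $K=K(t_*)$. By \eqref{eq:cz} and Lemma \ref{lem:elem}(iii), $c(t)$ is finite and $(c(t),0)$ is attainable at time $t$, a.e.\ on $K(t)$. The waste
$$G(t)=m(t)-(2\beta+c(t))\1_{K(t)}$$
is nonnegative a.e.\ on $K$, and $G(0^-)=0$. Let $M(t)$ be the mass of $\mu(t)-m(t)\,\HH\llcorner K$. It is nonnegative and nondecreasing in $t$. For $x\in K$, let $\Lambda(x)$ be the constant of Proposition \ref{prop:thick} for $L=\lceil c(t_*,x)\rceil$.

Consider two consecutive nodes $s=t_{i-1}$ and $t=t_i$. Write $J=J_{z(t)}$, $\Delta m=m(t)-m(s)$ and $\Delta c=c(t)-c(s)$. On $J$, define
$$v=\begin{cases}2\beta+c(t)&\text{outside }K(s),\\ \Delta c\,(1+\Lambda G(s))&\text{on }K(s)\cap\{\Lambda G(s)\le1\},\\+\infty&\text{elsewhere.}\end{cases}$$
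Where $v$ is finite, $(c(t),v)$ is attainable at time $s$, by Lemma \ref{lem:elem}(ii) and Proposition \ref{prop:thick}. So is $(c_{z(t)},\Delta m)$, by Lemma \ref{lem:elem}(iv). Since $c_{z(t)}\le c(t)$, the pair $(c_{z(t)},\min\{v,\Delta m\})$ is attainable at time $s$, a.e.\ on $J$. Proposition \ref{prop:upper} and \eqref{eq:e} give
$$e(s)\le e(t)-Q_i+\int_J\min\{v,\Delta m\}\,d\HH .$$
Put $R_i=\Delta m-\min\{v,\Delta m\}\1_J$, which is nonnegative on $K$. The last inequality becomes
\begin{equation}\label{eq:key}
\int_KR_i\,d\HH+M(t_i)-M(t_{i-1})\le F(t_i)-F(t_{i-1})-Q_i .
\end{equation}
We claim that, a.e.\ on $K\cap\{\Lambda G(s)\le1\}$,
\begin{equation}\label{eq:gron}
G(t)\le G(s)(1+\Lambda\,\Delta c)+R_i .
\end{equation}
There are three cases.
\begin{itemize}[leftmargin=*,label=-]
\item Outside $J$, we have $G(t)-G(s)\le\Delta m=R_i$.
\item On $J\setminus K(s)$, we have $G(t)-G(s)=\Delta m-v\le R_i$.
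\item On $J\cap K(s)$, we have $G(t)-G(s)=\Delta m-\Delta c\le R_i+v-\Delta c=R_i+\Lambda G(s)\Delta c$.
\end{itemize}

\medskip\noindent\textbf{Step 3: no damage is wasted.}
Sum \eqref{eq:key} over $i=0,\dots,k$. The left-hand side is nonnegative. By \eqref{eq:riemann}, the right-hand side converges to $F(t_*)-F(0)-\int_0^{t_*}P$, which is nonpositive by \eqref{eq:up}. Hence
\begin{equation}\label{eq:bal}
F(t_*)=F(0)+\int_0^{t_*}P,\qquad M(t_*)=0,\qquad\sum_iR_i\to0\ \text{ in }L^1(\HH\llcorner K).
\end{equation}
Along a subsequence of subdivisions, $\sum_iR_i\to0$ a.e.\ on $K$. So at a.e.\ point we eventually have $\Lambda\exp(\Lambda c(t_*))\sum_iR_i\le1$. An induction based on \eqref{eq:gron} then gives
$$G(t_j)\le\exp(\Lambda c(t_j))\sum_{i\le j}R_i\le\frac1\Lambda\qquad\text{for }j=0,\dots,k .$$
Taking $j=k$ and passing to the limit, we find that $G(t_*)=0$ a.e.\ on $K$.

Put $\ell(t_*)=c(t_*)$. Since $t_*$ was arbitrary, we have proved that, for every $t$,
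\begin{equation}\label{eq:mu}
\mu(t)=(2\beta+\ell(t))\,\HH\llcorner K_{\ell(t)},
\end{equation}
and that $(\ell(t),0)$ is attainable at time $t$, a.e.\ on $K_{\ell(t)}$. Since $\mu$ is nondecreasing, so is $\ell$. We set $\ell(0^-)=0$.

\medskip\noindent\textbf{Step 4: stability and convergence.}
Let $s\in\{0^-\}\cup[0,T]$, $u'\in w(s)+\A$ and $\ell'\ge\ell(s)$, with $J_{u'}\subset K_{\ell'}$. On $J_{u'}\cap K_{\ell(s)}$, the pair $(\ell',\ell'-\ell(s))$ is attainable, by Proposition \ref{prop:thick} with $G=0$. On the rest of $J_{u'}$, the pair $(\ell',2\beta+\ell')$ is attainable. We apply Proposition \ref{prop:upper} and add $\mu(s)(\R^n)$. By \eqref{eq:mu}, this yields
\begin{equation}\label{eq:S}
F(s)\le\F(u',\ell').
\end{equation}

Now let $z$ be any limit state at time $t$. By \eqref{eq:cz} and \eqref{eq:mu}, we have $J_z\subset K_{\ell(t)}$ and $c_z\le\ell(t)$. So \eqref{eq:e} gives $F(t)\ge\F(w(t)+z,\ell(t))$, and equality holds by \eqref{eq:S}. In particular $F(t)=\F(u(t),\ell(t))$. This is the convergence of the energies. It also turns \eqref{eq:S} into global stability, and \eqref{eq:bal} into the energy balance.

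If $W_1$ is strictly convex, then $\F(\cdot,\ell(t))$ is strictly convex on the subset of $w(t)+\A$ where it is finite. Every limit state gives a minimizer, so the limit state is unique. Hence $u_\e(t)\to u(t)$ along the whole sequence.

\medskip\noindent\textbf{Step 5: the memory variable.}
Put $b(t)=|[u(t)]\otimes\nu|_0$. The function $y\mapsto y+b^2/y$ is strictly decreasing on $(0,b)$. So \eqref{eq:S}, tested with $u(t)$ and $\max\{\ell(t),b(t)\}$, gives $b(t)\le\ell(t)$. Thus $b(s)\le\ell(t_*)$ for all $s\le t_*$.

For the converse, take $t_*$ and $I$ as above, and put
$$\bar b=\sup_{s\in I}b(s),\qquad\Phi(l)=\int_0^l\Big(1-\frac{\bar b^2}{y^2}\Big)^+dy .$$
We test \eqref{eq:S} at time $t_{i-1}$ with
$$u'=w(t_{i-1})+z(t_i),\qquad\ell'=\max\big\{\ell(t_{i-1}),\min\{\ell(t_i),\bar b\}\big\}.$$
We have $\ell'>0$ on $J_{u'}$ and $\Phi(\ell')=\Phi(\ell(t_{i-1}))$. For $\ell'<y<\ell(t_i)$ we have $y\ge\bar b\ge b(t_i)$, and so $1-b(t_i)^2/y^2\ge\Phi'(y)$. Therefore
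$$F(t_{i-1})\le F(t_i)-Q_i-\int_K\big(\Phi(\ell(t_i))-\Phi(\ell(t_{i-1}))\big)\,d\HH .$$
We sum over $i$ and use \eqref{eq:riemann} and \eqref{eq:bal}. This gives $\int_K\Phi(\ell(t_*))\,d\HH\le0$, that is, $\ell(t_*)\le\bar b$. Restoring $\kappa$, we obtain \eqref{eq:flow}.
\end{proof}

\end{document}
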